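\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extinction Time of the Partner Model Across the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partner model describes an infection that spreads within monogamous partnerships in a population of size $N$. When $R_0=1$, its extinction time $\tau$ is known to be of order $\sqrt N$ and to have a limit law. We prove this limit law with error $O(\log N/\sqrt N)$, from every initial configuration and throughout the window $R_0=1+O(1/\sqrt N)$. At $R_0=1$ we find $\E\tau$ up to $O(\log N)$, and the optimal exponent in the tail of $\tau/\sqrt N$. We also treat $R_0\to1$ outside the window, however slowly. Below the window we obtain a Gumbel law, and above it an exponential law with sharp asymptotics for the mean, including the prefactor.
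\end{abstract}

\section{Introduction}
In the contact process on the complete graph the number of infectious sites is a birth and death chain, and much is known about how long it survives. The phase transition takes place in a window of width $1/\sqrt N$, in which the chain has a diffusion limit \cite{DL}. The extinction time is asymptotically Gumbel below this window \cite{BHL} and exponential above it \cite{AD,Flog}; see \cite{DSS} for its mean and \cite{Flog} for a full account. The sharp supercritical results rest on explicit formulas that are special to one dimension.

We study the same questions for the \emph{partner model} of Foxall, Edwards and van den Driessche \cite{FED}. Its state $(V_t,E_t)$ consists of the set $V_t$ of infectious individuals in a population of size $N$, and a matching $E_t$ that lists the current partnerships. It evolves by the following rules.
\begin{itemize}
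\item An infectious individual recovers at rate $1$.
\item A healthy individual whose partner is infectious is infected at rate $\lambda$.
\item Any two singles become partners at rate $r_+/N$.
\item A partnership ends at rate $r_-$.
\end{itemize}
Let $\tau=\inf\{t:V_t=\emptyset\}$. Write $I_t$ for the number of infectious singles, $SI_t$ and $II_t$ for the numbers of pairs with one and two infectious members, and $x_t=(I_t,SI_t,II_t)/N$. The proportion $y_t$ of singles approximately solves
\begin{equation}\label{yode}
y'=r_-(1-y)-r_+y^2,
\end{equation}
whose equilibrium in $(0,1)$ is denoted $y^*$. Follow one infectious single, who finds a healthy partner at rate $r_+y^*$, until it recovers while single or its first partnership ends. The mean number of infectious singles that result is the basic reproduction number $R_0$. Throughout, $r_\pm$ are fixed and such that $R_0=1$ at some $\lambda=\lambda_c$.

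It is shown in \cite{FED} that $\tau=O(\log N)$ for fixed $R_0<1$, and that $\tau$ is exponentially large for fixed $R_0>1$ when $|V_0|$ is of order $N$. For $R_0=1$, Foxall \cite{Fox} proved that $\sqrt N$ is the right order, and that $\PP(\tau>mC\sqrt N)\le e^{-cm}$ for some $C,c>0$. The closest earlier work is by Basak, Durrett and Foxall \cite{BDF}, who proved for $R_0=1$ that the rescaled process converges to a diffusion and $\tau/\sqrt N$ to its absorption time. They assume that $y_0\to y^*$, and that $\sqrt Nx_0$ either diverges or lies close to a certain ray. Their theorems give neither a rate nor convergence of the mean, and do not cover $R_0\ne1$.

To state our results we need a few constants. A sparse infection approximately solves $x'=A(y)x$, where
\[
A(y)=\begin{pmatrix}-(1+r_+y)&r_-&2r_-\\ r_+y&-(1+\lambda+r_-)&2\\0&\lambda&-(2+r_-)\end{pmatrix}.
\]
Let $\delta=\delta(\lambda)$ be the leading eigenvalue of $A=A(y^*)$. Near $\lambda_c$ it has the same sign and order as $R_0-1$ and $\lambda-\lambda_c$. At $\lambda=\lambda_c$, let $v$ and $\bar x$ be positive left and right null vectors of $A$, and define $q\in\mathbb R^3$ by
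\begin{gather*}
2q_1=v_1^2+r_+y^*(v_2-v_1)^2,\qquad 2q_2=v_2^2+\lambda_c(v_3-v_2)^2+r_-(v_2-v_1)^2,\\
2q_3=2(v_3-v_2)^2+r_-(v_3-2v_1)^2.
\end{gather*}
There is a unique way to scale $v$ and $\bar x$ so that
\begin{equation}\label{kappa}
v\cdot\bar x=1\qquad\text{and}\qquad q\cdot\bar x=r_+(v_2-v_3/2)\bar x_1^2=:\kappa .
\end{equation}
To allow for $y_0\neq y^*$, define $v(y)$ for $y\in[0,1]$ by $v(y(0))\cdot x(0)=\lim_{t\to\infty}v\cdot x(t)$, where $y(t)$ solves \eqref{yode} and $x'=A(y(t))x$ with $\lambda=\lambda_c$. These definitions are justified in Lemma \ref{eigen}. Put
\[
a=\sqrt N\,\delta/\kappa,\qquad \xi=\sqrt N\,v(y_0)\cdot x_0,
\]
so that $\xi$ is of order $|V_0|/\sqrt N$. Finally, let $T_{a,\xi}$ be the time at which the logistic Feller diffusion
\begin{equation}\label{sde}
dZ=Z(a-Z)\,dt+\sqrt{2Z}\,dB,\qquad Z_0=\xi\in[0,\infty],
\end{equation}
hits $0$, and let $\gamma=\sup\{s:\E e^{sT_{0,\infty}}<\infty\}$. We write $\|\cdot\|$ for the supremum norm.

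\begin{theorem}\label{window}
The following hold for all large enough $N$.
\begin{itemize}
\item For each $K$ there is $C$ so that if $|a|\le K$, then for any $(V_0,E_0)$ and any $f\in C^2[0,\infty)$,
\[
\big|\E f(\kappa\tau/\sqrt N)-\E f(T_{a,\xi})\big|\le C\big(\|f'\|+\|f''\|\big)\frac{\log N}{\sqrt N},
\]
provided the norms are finite. In particular, if $R_0=1$ and $|V_0|$ is of order $N$, then
\[
\E\tau=\frac1\kappa\Big(\frac\pi2\Big)^{3/2}\sqrt N+O(\log N).
\]
\item If $R_0=1$, then for each $\eta>0$ there is $C$ so that for all $t\ge0$ and any $(V_0,E_0)$ with $|V_0|\ge\sqrt N$,
\[
C^{-1}e^{-(\gamma+\eta)t}\le\PP(\kappa\tau>t\sqrt N)\le Ce^{-(\gamma-\eta)t}.
\]
The upper bound holds without the condition on $|V_0|$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{outside}
For fixed $\lambda>\lambda_c$ close enough to $\lambda_c$ and $|V_0|=N$, the limit $\Phi(\lambda)=\lim_NN^{-1}\log\E\tau$ exists and does not depend on $E_0$, and $\Phi(\lambda)=\delta^2/(2\kappa^2)+O(\delta^3)$. Now let $\lambda=\lambda_N\to\lambda_c$, with any sequence of initial configurations.
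\begin{itemize}
\item If $a\to-\infty$ and $\liminf|\delta||V_0|>0$, then with $n=a^2\xi/(|a|+\xi)$,
\[
\sup_{t>0}\Big|\PP(|\delta|\tau\le t)-\exp\Big(-\frac n{e^t-1}\Big)\Big|\to0 .
\]
In particular, if $|\delta||V_0|\to\infty$ then $|\delta|\tau-\log n$ converges in law to a standard Gumbel variable.
\item If $a\to\infty$ and $a\xi\to\alpha\in[0,\infty]$, then with
\[
t_N=\sqrt{\frac{2\pi}N}\,\frac\kappa{\delta^2}\,e^{N\Phi(\lambda_N)}
\]
we have $\E\tau/t_N\to1-e^{-\alpha}$ and $\PP(\tau>t\,t_N)\to(1-e^{-\alpha})e^{-t}$ for each $t>0$.
\end{itemize}
\end{theorem}

\begin{remark}
If $N\delta^3\to0$ then $N\Phi(\lambda_N)$ can be replaced by $a^2/2$. We have no closed form for $\Phi$ in general, and we do not claim that the factor $\log N$ in Theorem \ref{window} is optimal. The lower bound in \cite{Fox} is stated as survival to time $c\sqrt N$ with probability tending to $1$. That requires $c\to0$, since comparison with Feller's branching diffusion gives $\PP(T_{0,\xi}\le t)\ge e^{-\xi/t}$.
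\end{remark}

Here is the idea of the proof. Both \cite{Fox} and \cite{BDF} follow a count of the infection whose drift has no linear part; in \cite{BDF} it is a multiple of $v\cdot x$. Such a variable resembles \eqref{sde} only after averaging, and only to leading order, which is too coarse for a mean of size $e^{N\Phi}$. We use instead a nonlinear function $h(x,y)\approx v(y)\cdot x$, chosen so that the scale function of a diffusion of the form \eqref{sde}, evaluated at $\sqrt Nh$, is almost harmonic for the partner model. What remains of the error is absorbed by a change of $O(1/\sqrt N)$ in the parameter of the diffusion, which alters the mean extinction time by a factor $1+o(1)$. Then $\sqrt Nh$ behaves like \eqref{sde} run on a random clock, and only the clock has to be averaged.

The Hamiltonian used to construct $h$, and its reduction to one degree of freedom near the threshold, come from the WKB literature on extinction \cite{KM,AM}. Composing a one-dimensional profile with the solution of an eikonal equation is a device from the study of non-reversible metastability \cite{BLM}. The clock is handled by the usual perturbed test function method \cite{EK}.

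The paper is organized as follows. Section \ref{secpre} collects facts about the rates and about \eqref{sde}. In Section \ref{secprop} we bound the time spent far from the disease-free equilibrium, and in Section \ref{sech} we construct $h$. Section \ref{secext} then has four steps.
\begin{itemize}
\item In Lemma \ref{gen} we compare the generators of the partner model and the diffusion.
\item In Lemma \ref{occ} we bound the error accumulated up to time $\tau$.
\item In Lemma \ref{clock} we show that the clock is close to real time.
\item In Proposition \ref{sandwich} we place $\tau$ between the absorption times of two nearby diffusions. Both theorems follow from this.
\end{itemize}

\section{Definitions and Preliminaries}\label{secpre}
We always take $\lambda$ in a small enough fixed neighbourhood of $\lambda_c$, and $N$ large. Positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, do not depend on $N$, $\lambda$ or the state.

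Let $w=y-y^*$ and $z=(x,w)$. The process $z_t$ is a finite Markov chain in the compact set
\[
\mathcal S=\{z:x\ge0,\ x_1\le y,\ 2x_2+2x_3\le1-y\},
\]
and $\E\tau<\infty$. Its generator is $\cL f(z)=N\sum_\ell\beta^N_\ell(z)[f(z+\ell/N)-f(z)]$, with the following jumps.
\[
\begin{array}{lll|lll}
\text{event}&\ell&\beta_\ell&\text{event}&\ell&\beta_\ell\\\hline
I\to S&(-1,0,0,0)&x_1&II\to SI&(0,1,-1,0)&2x_3\\
S+I\to SI&(-1,1,0,-2)&r_+x_1(y-x_1)&SI\to S+I&(1,-1,0,2)&r_-x_2\\
I+I\to II&(-2,0,1,-2)&r_+x_1^2/2&II\to I+I&(2,0,-1,2)&r_-x_3\\
SI\to SS&(0,-1,0,0)&x_2&S+S\to SS&(0,0,0,-2)&r_+(y-x_1)^2/2\\
SI\to II&(0,-1,1,0)&\lambda x_2&SS\to S+S&(0,0,0,2)&r_-(\frac{1-y}2-x_2-x_3)
\end{array}
\]
The exact rates $\beta^N_\ell$ are obtained from $\beta_\ell$ by replacing each of the two squares $s^2$ by $s(s-1/N)$. The eight jumps that change $x$ have $\beta_\ell=O(|x|)$ and $\beta_\ell^N-\beta_\ell=O(|x|/N)$. The drift is
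\begin{equation}\label{drift}
\mu(z)=\sum_\ell\beta_\ell(z)\ell=\Big(A(y)x+r_+x_1^2(0,-1,\tfrac12),\ -w\big(r_-+r_+(y+y^*)\big)\Big).
\end{equation}
Note that at $\lambda_c$, the linear part of $\frac12\sum_\ell\beta_\ell(z)(\ell\cdot(v,0))^2$ is $q\cdot x$.

\begin{lemma}\label{eigen}
The vector $v(y)$ is well defined, continuous and positive, with $v(y^*)=v$ and $v_3(y)>v_2(y)$. Moreover $v_3<2v_2$, $\delta'(\lambda_c)>0$, and $\delta$ is $R_0-1$ times a positive continuous function of $\lambda$.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $\delta$ is simple, exceeds the real parts of the other eigenvalues, and has positive left and right eigenvectors $v_\lambda,\bar x_\lambda$, which we normalize by $v_\lambda\cdot\bar x_\lambda=1$. Let $\hat v=(1,\hat v_2,\hat v_3)$, where $\hat v_2,\hat v_3$ are the mean numbers of infectious singles released by an $SI$ and an $II$ pair. First-step analysis gives $A^\top\hat v=((1+r_+y^*)(R_0-1),0,0)$. Taking the product with $\bar x_\lambda$ proves the last claim.

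Now let $\lambda=\lambda_c$. The first and third entries of $A^\top v=0$ give $v_2>v_1$ and $(2+r_-)v_3=2r_-v_1+2v_2$, so $v_3<2v_2$. The equation $x'=A(y(t))x$ preserves $x\ge0$, and $(v\cdot x)'=r_+(v_2-v_1)wx_1$. Hence $|(\log v\cdot x)'|\le C|w|\le Ce^{-r_-t}$ for nonnegative solutions. So all solutions are bounded, and $v(y)$ exists and is positive and continuous. The bounded function $\tilde v(t)=v(y(t))$ solves $\tilde v'=-A(y(t))^\top\tilde v$, whence
\[
(\tilde v_3-\tilde v_2)'=(2+r_-+\lambda_c)(\tilde v_3-\tilde v_2)-r_-\tilde v_1-\tilde v_2 .
\]
Boundedness forces $\tilde v_3>\tilde v_2$. Finally $\delta'(\lambda_c)=v\cdot(\partial_\lambda A)\bar x=(v_3-v_2)\bar x_2>0$.
\end{proof}

In the rest of this section $a$ and $\xi$ are free parameters. For \eqref{sde}, $0$ is an exit boundary and $\infty$ is an entrance boundary \cite{Lam}. By the comparison theorem, $T_{a,\xi}$ is stochastically increasing in $a$ and $\xi$. Let $\omega(r)=(r-a)^2/2$. For bounded $g\geq0$, the Green function formula \cite{KT} reads
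\begin{equation}\label{green}
\cG_ag(\xi):=\E\int_0^{T_{a,\xi}}g(Z_t)\,dt=\int_0^\xi\int_s^\infty e^{\omega(s)-\omega(r)}\frac{g(r)}r\,dr\,ds .
\end{equation}
Write $m_a(\xi)=\E T_{a,\xi}$ and $M_a=m_a(\infty)$. Our error terms will involve the function
\[
g_0(r)=1+\min(r,\sqrt N)+\frac1{r+N^{-1/2}} .
\]

\begin{lemma}\label{mean}
The following hold.
\begin{itemize}
\item[(i)] $rm_a'(r)\le M_a$ for all $r>0$, and $rm_a'(r)\le1/(r-a)$ if also $r>a$.
\item[(ii)] $m_a'(r)$ increases with $a$, $\frac d{da}\log M_a\le1+|a|$, and $M_0=(\pi/2)^{3/2}$.
\item[(iii)] If $a\to\infty$ and $a\xi\to\alpha$, then $M_a\sim\sqrt{2\pi}\,a^{-2}e^{a^2/2}$ and $m_a(\xi)/M_a\to1-e^{-\alpha}$.
\item[(iv)] $\cG_ag_0(\infty)\le C\log(2+\sqrt N/|a|)$ if $a\le-1$, and $\cG_ag_0(\infty)\le C(|a|+\log N)M_a$ if $a\ge-2$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{green},
\begin{equation}\label{mform}
m_a'(r)=\int_0^\infty\frac{e^{(a-r)t-t^2/2}}{r+t}\,dt,\qquad m_a(\xi)=\int_0^\infty e^{at-t^2/2}\int_0^{\xi t}\frac{e^{-s}}{s+t^2}\,ds\,dt .
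\end{equation}
The first formula shows that $m_a$ is concave, and gives (i) and the monotonicity in (ii). For $\xi=\infty$ the inner integral in the second formula decreases with $t$. So $\frac d{da}\log M_a$ is at most the mean of the density proportional to $e^{at-t^2/2}$ on $t>0$, which is at most $1+|a|$. Substituting $r=st$ in \eqref{green} gives $M_0=\sqrt{\pi/2}\int_1^\infty dt/(t\sqrt{t^2-1})=(\pi/2)^{3/2}$. As $a\to\infty$ the outer integral in \eqref{mform} concentrates on $|t-a|\le\sqrt a$, where the inner one is $a^{-2}(1-e^{-\alpha}+o(1))$. This proves (iii).

For (iv), write $\cG_ag(\infty)=\int_0^\infty G_ag\,dr$, where $G_a(r)=r^{-1}\int_0^re^{-(r-s)((r+s)/2-a)}ds$. Then
\begin{equation}\label{Gbound}
G_a(r)\le e^{\max(a,0)}\ \text{ for }r\le1,\qquad G_a(r)\le\frac1{r(r/2-a)}\ \text{ for }r>2a .
\end{equation}
If $a\le-1$, use the first bound on $r\le1/|a|$. On $r>1/|a|$ use the second, together with $g_0\le2\min(r,\sqrt N)+2/r$. If $a\ge-2$, the ranges $r\le1$, $1<r\le4|a|+4$ and $r>4|a|+4$ contribute at most $Ce^{|a|}\log N$, $C(1+|a|)M_a$ and $C\log N$ respectively, and $e^{|a|}\le CM_a$ by (iii).
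\end{proof}

Next we find the limit laws of $T_{a,\xi}$. Let $\Psi_n(t)=\exp(-n/(e^t-1))$ for $t>0$ and $\Psi_n(t)=0$ for $t\le0$.

\begin{lemma}\label{laws}
The following hold.
\begin{itemize}
\item[(i)] As $a\to-\infty$, $\PP(|a|T_{a,\xi}\le t)-\Psi_n(t)\to0$ uniformly in $t$ and $0<\xi<\infty$, where $n=a^2\xi/(|a|+\xi)$.
\item[(ii)] If $a\to\infty$ and $a\xi\to\alpha$, then $\PP(T_{a,\xi}>tM_a)\to(1-e^{-\alpha})e^{-t}$ for $t>0$.
\item[(iii)] $0<\gamma<\infty$, and $\sup\{s:\E e^{sT_{0,\xi}}<\infty\}=\gamma$ for every $\xi>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $b=|a|$ and $Y=bZ/(b+Z)$. By It\^o's formula, $Y$ has drift $-bY-(2Y/b)(1-Y/b)^2$ and variance $2Y(1-Y/b)^3$. The function $k(t)=b/(e^{bt}-1)$ solves $k'=-k(k+b)$. So for $\eta>0$ and $s\le t$, the drift of $\exp(-k(t+\eta-s)Y_s)$ is $e^{-kY}O(kY+k^2Y^2)/b=O(1/b)$. Taking expectations and letting $\eta\downarrow0$,
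\[
|\PP(T_{a,\xi}\le t)-\Psi_n(bt)|\le Ct/b .
\]
Use this for $t\le1$. Since $n\le b^2$ we have $\Psi_n(b)\to1$, so larger $t$ are covered by monotonicity.

(ii) Kac's moment formula states that $\E T_{a,\xi}^j=j\,\cG_ag(\xi)$ with $g(r)=\E T_{a,r}^{j-1}$. By \eqref{Gbound} the mean time spent in $(0,1]$ is at most $e^a=o(M_a)$, so
\[
j\,(m_a(\xi)-e^a)\,\E T_{a,1}^{j-1}\le\E T_{a,\xi}^j\le j!\,m_a(\xi)M_a^{j-1}.
\]
Induction and Lemma \ref{mean}(iii) give $\E T_{a,1}^j\sim j!M_a^j$, and then $\E(T_{a,\xi}/M_a)^j\to j!(1-e^{-\alpha})$ for $j\ge1$. These moments determine the stated law.

(iii) Kac's formula gives $\gamma\ge1/M_0$. Also $\gamma<\infty$, because from $3/2$ the diffusion stays in $[1,2]$ up to time $t$ with probability at least $ce^{-Ct}$. Suppose $\E e^{sT_{0,\xi}}<\infty$ and take $r>\max(s,\xi)$. As $r$ is reached from $\xi$ with positive probability, $\E e^{sT_{0,r}}<\infty$. The mean passage time to $r$ from any higher point is at most $M_0-m_0(r)\le1/r$, so by Kac's formula its $j$th moment is at most $j!r^{-j}$. The strong Markov property now gives $\E e^{sT_{0,\infty}}<\infty$.
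\end{proof}

\section{Proportions of Singles and of Infectious Individuals}\label{secprop}
Since $\tau$ may be exponentially large, we control $w_t$ and $x_t$ through integrals up to time $\tau$.

\begin{lemma}\label{lyap}
For each $\eta>0$ there is $C$ so that, for $\lambda$ close enough to $\lambda_c$ and from any initial state,
\[
\E\int_0^\tau|w_t|\,dt\le C+\frac{C\,\E\tau}{\sqrt N},\qquad\E\int_0^\tau\mathbf 1(|x_t|\ge\eta)\,dt\le C+\frac{C\,\E\tau}N .
\]
\end{lemma}

\begin{proof}
Let $\psi=(w^2+1/N)^{1/2}$, so $|\psi'|\le1$ and $|\psi''|\le\sqrt N$. By \eqref{drift},
\[
\cL\psi\le-r_-w^2/\psi+C/\sqrt N\le-r_-|w|+C/\sqrt N,
\]
and Dynkin's formula gives the first bound.

For the second, first take $\lambda=\lambda_c$. Let $x^\perp=x-(v\cdot x)\bar x$ and $Q(x)=\int_0^\infty|e^{tA}x^\perp|^2dt$. On $\mathcal S$,
\begin{align*}
\mu\cdot\nabla Q&\le-|x^\perp|^2+C|x^\perp|x_1\le-\tfrac12|x^\perp|^2+Cx_1^2,\\
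\mu\cdot\nabla(v\cdot x)&=r_+(v_2-v_1)wx_1-r_+(v_2-v_3/2)x_1^2\le-cx_1^2+Cw^2,\\
\mu\cdot\nabla w^2&\le-2r_-w^2 .
\end{align*}
As $\bar x_1>0$, we have $|x|^2\le C(x_1^2+|x^\perp|^2)$. So for suitable $C_1,C_2$, the function $\Lambda=Q+C_1v\cdot x+C_2w^2$ satisfies $\mu\cdot\nabla\Lambda\le-c|z|^2$. For general $\lambda$ the same function satisfies $\cL\Lambda\le-c|z|^2+C|\lambda-\lambda_c|+C/N$.

Choose $\Lambda_0>0$ so that $\Lambda\ge2\Lambda_0$ on $\mathcal S\cap\{|x|\ge\eta\}$. On $\{\Lambda\ge\Lambda_0\}$, $|z|$ is bounded below, so $\cL\Lambda\le-c$ there if $\lambda$ is close to $\lambda_c$ and $N$ is large. Therefore
\[
\cL(\Lambda-\Lambda_0)_+^2\le2(\Lambda-\Lambda_0)_+\cL\Lambda+C/N\le-c\,\mathbf 1(|x|\ge\eta)+C/N,
\]
and we apply Dynkin's formula again.
\end{proof}

\section{Effective Size of the Infection}\label{sech}
In this section we construct the function $h$. Define the entire functions
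\[
e_1(u,p)=\frac{e^{up}-1}u,\qquad e_2(u,p)=\int_0^pe_1(u,s)\,ds=\frac{e^{up}-1-up}{u^2}.
\]
For bounded real arguments, $e_2\asymp p^2$ and $\partial_ue_1\asymp p^2$.

\begin{proposition}\label{eikonal}
There are $\eta_0>0$ and $C^3$ functions $\eps(\lambda)$ and $h(z,\lambda)$, defined for $\lambda$ near $\lambda_c$, $|x|\le3\eta_0$ and $y\in[0,1]$, such that
\begin{equation}\label{eik}
\sum_\ell\beta_\ell(z)\,e_1(h-\eps,\ell\cdot\nabla h)=0 .
\end{equation}
Moreover $\eps(\lambda_c)=0$, $h=0$ when $x=0$, and $\nabla_xh=v(y)$ when $x=0$ and $\lambda=\lambda_c$.
\end{proposition}

We use the theorem on centre manifolds and their stable fibres, in the following standard form \cite{Van,CLL,HPS}.

\begin{lemma}\label{cm}
Consider $\zeta'=J\zeta+R(\zeta)$ on $\mathbb R^d$, where $R$ is smooth and compactly supported, $R(0)=0$ and $DR(0)=0$. Let $E^s,E^c$ be the stable and centre subspaces of $J$. Fix $k\ge1$, and $\eta_2>0$ less than the absolute real part of each eigenvalue off the imaginary axis. If $\eta_1\in(0,\eta_2)$ is small enough, and then $\sup|DR|$ is small enough, the following hold.
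\begin{itemize}
\item The set $W^c$ of points whose orbit is $O(e^{\eta_1|t|})$ as $|t|\to\infty$ is a $C^k$ graph over $E^c$, tangent to $E^c$ at $0$.
\item For $\zeta\in W^c$, the set $W^s(\zeta)$ of points whose orbit is within $O(e^{-\eta_2t})$ of that of $\zeta$ as $t\to\infty$ is a graph over $E^s$. It is jointly $C^k$ in $\zeta$ and the point of $E^s$, and $W^s(0)$ is tangent to $E^s$ at $0$.
\item Under the linearized flow, as $t\to\infty$, vectors tangent to a fibre $W^s(\zeta)$ are $O(e^{-\eta_2t})$, and vectors tangent to the manifold $\bigcup_\zeta W^s(\zeta)$ are $O(e^{\eta_1t})$.
\end{itemize}
\end{lemma}

These sets are characterized by growth rates. So if a linear subspace is invariant, the centre manifold and fibres of the restricted system are contained in those of the full system.

\begin{proof}[Proof of Proposition \ref{eikonal}]
Let $H(z,p)=\sum_\ell\beta_\ell(z)(e^{\ell\cdot p}-1)$ for $z\in\mathbb R^4$ and $p=(p_x,p_w)\in\mathbb R^4$. We find a solution of $H(z,\nabla U)=0$ and show that it has the form $U=(h-\eps)^2/2$. A bounded number of derivatives is lost along the way, so we take $k$ large in Lemma \ref{cm}.

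\emph{Step 1: the centre manifold.} Consider the system $z'=H_p$, $p'=-H_z$, $\lambda'=0$ in the variable $\zeta=(z,p,\lambda-\lambda_c)$. The Taylor expansion of $H$ at $\zeta=0$ begins with
\[
H_2=p_x\cdot Ax-(r_-+2r_+y^*)wp_w+2r_+(y^*)^2p_w^2,
\]
where $A$ is taken at $\lambda_c$. Multiply $H-H_2$ by a smooth cutoff function of $\zeta/\eta$ that equals $1$ near $0$. For small $\eta$, Lemma \ref{cm} applies to the modified Hamiltonian system. We have
\[
E^s=\{p=0,\ v\cdot x=0,\ \lambda=\lambda_c\},\qquad E^c=\{z=s(\bar x,0),\ p=\rho(v,0):s,\rho,\lambda\in\mathbb R\},
\]
and $s=v\cdot x$, $\rho=p_x\cdot\bar x$ and $\lambda$ are coordinates on $W^c$.

Both $H$ and $H_2$ vanish on the subspaces $\cV_1=\{p=0\}$ and $\cV_2=\{x=0,\ p_w=0\}$. These are Lagrangian for each $\lambda$, so they are invariant for the original and the modified flow. Their centre manifolds are $W^c\cap\{\rho=0\}$ and $W^c\cap\{s=0\}$ respectively. Hence $H=s\rho\tilde H$ on $W^c$ near $0$, with $\tilde H$ of class $C^{k-2}$.

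The form $H_2$ does not depend on the $E^c$ component of $\zeta$, and on $W^c$ the other components are $O(|\zeta|^2)$. So up to $O(|\zeta|^4)$, $H$ on $W^c$ equals the cubic part of $H$ on $E^c$. Since $H=p\cdot\mu+\frac12\sum_\ell\beta_\ell(\ell\cdot p)^2+\cdots$, equations \eqref{drift} and \eqref{kappa} give
\[
\tilde H=\delta'(\lambda_c)(\lambda-\lambda_c)+\kappa(\rho-s)+O(|\zeta|^2).
\]
Thus for each $\lambda$, the set $\{\tilde H=0\}$ is near $0$ a curve $\Gamma_\lambda$. It depends smoothly on $\lambda$, and crosses each of $\{\rho=0\}$ and $\{s=0\}$ transversally at one point.

\emph{Step 2: a Lagrangian manifold.} Let $\cM_\lambda$ be the part near $0$ of $\bigcup_{\zeta\in\Gamma_\lambda}W^s(\zeta)$, a manifold of dimension $4$. The modified Hamiltonian is conserved and its gradient grows at most linearly. Its values on two orbits from the same fibre therefore differ by $O(e^{(\eta_1-\eta_2)t})$, so they are equal. This shows that $H=0$ on $\cM_\lambda$. The symplectic form is also conserved, so by the last part of Lemma \ref{cm} it vanishes on any two tangent vectors of $\cM_\lambda$ of which one is tangent to the fibre. As the fibres have codimension one in $\cM_\lambda$, the manifold is Lagrangian.

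We denote tangent vectors by $(\hat z,\hat p)$. The tangent space of $\cM_{\lambda_c}$ at $0$ is spanned by $E^s$ and the direction $s=\rho$ in $E^c$, so it is
\begin{equation}\label{tangent}
\{\hat p=((v\cdot\hat x)v,0)\}.
\end{equation}
In particular $\cM_\lambda$ is a graph over $z$ near $0$. The fibre over $\Gamma_\lambda\cap\{\rho=0\}$ lies in $\cV_1$, because $E^s\subset\cV_1$. Call this fibre $\cZ_\lambda$. The fibre over $\Gamma_\lambda\cap\{s=0\}$ contains the corresponding fibre of the system on $\cV_2$, which is a curve $\mathcal C_\lambda\subset\cV_2$ parametrized by $w$. The curve $\mathcal C_{\lambda_c}$ is a piece of the $w$-axis and lies in $\cZ_{\lambda_c}$.

\emph{Step 3: extension to $y\in[0,1]$.} From now on we use the flow of the original $H$. For $\lambda=\lambda_c$ let $\cK=\{x=0,\ p=0,\ 0\le y\le1\}$. The flow on $\cK$ is \eqref{yode}, so for some $t_0$ the time-$t_0$ map sends $\cK$ into $\mathcal C_{\lambda_c}$. Replace $\cM_\lambda$, $\cZ_\lambda$ and $\mathcal C_\lambda$ by their preimages under this map, near $\cK$. Then $\cM_\lambda$ is still Lagrangian and contained in $\{H=0\}$, so the flow is tangent to it. Also \eqref{tangent} is unchanged, $\cZ_\lambda\subset\cV_1$ and $\mathcal C_\lambda\subset\cV_2$.

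We have $H_{p_x}=0$ when $x=0$, and $H_{zz}=0$ when $p=0$, and the last entry of $\mu$ does not depend on $x$. So along $\cK$ the linearized flow satisfies
\begin{equation}\label{vari}
\hat x'=A(y(t))\hat x,\qquad\hat p_x'=-A(y(t))^\top\hat p_x .
\end{equation}
Take a tangent vector of $\cM_{\lambda_c}$ at a point of $\cK$, with $\hat x=0$. At time $t_0$ it still has $\hat x=0$, and it is then tangent to a graph over $z$ that contains the $w$-axis. So it is tangent to the $w$-axis, at time $t_0$ and hence at time $0$. It follows that the projection of $\cM_{\lambda_c}$ to $z$ is a local diffeomorphism along $\cK$, and it is injective on $\cK$. By compactness, for $\lambda$ near $\lambda_c$, $\cM_\lambda$ is a graph over a fixed convex neighbourhood of $\cK$ in $z$-space. Being Lagrangian, it is the graph of a gradient $\nabla U$, and $H(z,\nabla U)=0$. We have $\nabla U=0$ on the hypersurface $\cZ_\lambda$, and we normalize $U=0$ there. Because $\mathcal C_\lambda\subset\cV_2$, we also have $\partial_wU=0$ when $x=0$.

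\emph{Step 4: the square root.} At $\lambda_c$, $\nabla U$ vanishes on $\cK$, so only the $xx$ block of its derivative can be nonzero there. By \eqref{vari}, $\hat p_x\cdot\hat x=\hat x\cdot U_{xx}\hat x$ is constant in time for tangent vectors of $\cM_{\lambda_c}$. Letting $t\to\infty$ and using \eqref{tangent}, we find that $\hat x\cdot U_{xx}\hat x=(v(y)\cdot\hat x)^2$ on $\cK$.

The tangent space of $\cZ_{\lambda_c}$ lies in the kernel of the Hessian of $U$, so along $\cK$ it is $\{v(y)\cdot\hat x=0\}$. After shrinking the neighbourhood, $\cZ_\lambda$ is therefore a graph $x_1=\varphi(x_2,x_3,w,\lambda)$. Taylor's formula in $x_1$ gives $U=\frac12(x_1-\varphi)^2P$, where $P$ is of class $C^3$ and equals $v_1(y)^2>0$ on $\cK$ at $\lambda_c$. Set $u=(x_1-\varphi)\sqrt P$. Then $U=u^2/2$, and at $\lambda_c$ we have $u=0$ and $\nabla u=(v(y),0)$ on $\cK$. Now
\[
0=H(z,u\nabla u)=u\sum_\ell\beta_\ell\,e_1(u,\ell\cdot\nabla u).
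\]
The sum vanishes off $\cZ_\lambda$, hence everywhere by continuity. On $\{x=0\}$ the function $U$ is constant, and so is $u$. Call this constant $-\eps(\lambda)$ and let $h=u+\eps$.
\end{proof}

We extend $h$ to all of $\mathcal S$ by interpolating between $h$ and $v\cdot x$, with a smooth cutoff, on $2\eta_0\le|x|\le3\eta_0$. For $|x|\le\eta_0$ define
\[
D(z)=\sum_\ell\beta_\ell(z)\,e_2(h-\eps,\ell\cdot\nabla h).
\]
Let $P_\lambda=\nabla_xh(0)$, $q_\lambda=\nabla_xD(0)$ and $\kappa_\lambda=q_\lambda\cdot\bar x_\lambda/(P_\lambda\cdot\bar x_\lambda)$.

\begin{lemma}\label{hprop}
If $\eta_0$ is small enough, then on $\mathcal S$,
\begin{equation}\label{hlin}
h\asymp|x|,\qquad|h-v(y)\cdot x|\le C|x|(|x|+|\delta|),
\end{equation}
and $D\asymp\sum_\ell\beta_\ell(\ell\cdot\nabla h)^2\asymp|x|$ when $|x|\le\eta_0$. Moreover $\delta=\kappa_\lambda\eps$ and $\kappa_\lambda=\kappa+O(|\delta|)$.
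\end{lemma}

\begin{proof}
We have $\nabla h=(v(y),0)+O(|x|+|\delta|)$, and $h=0$ when $x=0$. This gives \eqref{hlin}, and also $\partial_wh=O(|x|)$, from which the upper bound on the sum follows. For the lower bound use the events $I\to S$, $SI\to SS$ and $II\to SI$, recalling that $v_1(y)$, $v_2(y)$ and $v_3(y)-v_2(y)$ are positive.

Since $e_1=p+ue_2$, equation \eqref{eik} says that $\mu\cdot\nabla h=(\eps-h)D$. Its linear part at $z=0$ is $P_\lambda\cdot Ax=\eps\,q_\lambda\cdot x$, and $x=\bar x_\lambda$ gives $\delta=\kappa_\lambda\eps$. Finally $\kappa_\lambda$ is $C^1$ in $\lambda$, and at $\lambda_c$ we have $P_\lambda=v$ and $q_\lambda=q$.
\end{proof}

\section{Extinction Time}\label{secext}
Fix $\eta_0$ as in Lemma \ref{hprop}. For a constant $C_0$ to be chosen, let
\[
X=\sqrt N\,h(z),\qquad b=\sqrt N\,\eps,\qquad b_\pm=b\pm C_0/\sqrt N .
\]
Define the speed of the clock by $\theta=D/(\kappa_\lambda h)$ if $0<|x|\le\eta_0$, and $\theta=1$ if $|x|>\eta_0$. Note that $X\ge c/\sqrt N$ in every state with $x\ne0$.

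\begin{lemma}\label{gen}
If $C_0$ is large enough, the following hold in every state with $x\neq0$.
\begin{itemize}
\item[(i)] Let $g\ge0$ be locally Lipschitz on $(0,\infty)$, with $g(r)+r|g'(r)|\le B$ a.e., and let $F_\pm=\cG_{b_\pm}g$. Then
\[
\pm\Big(\cL F_\pm(X)+\frac{\kappa_\lambda\theta}{\sqrt N}\,g(X)\Big)\le\frac{CB}{\sqrt N}\Big(|x|+\frac1{N|x|}\Big).
\]
\item[(ii)] If $F=\cG_{b_+}g_0$, then $\cL F(X)\le-c\,g_0(X)/\sqrt N+C\,\mathbf 1(|x|>\eta_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F=\cG_{b_\pm}g$ with $g\ge0$ bounded and continuous, so that $0\le F'\le\|g\|m_{b_\pm}'$.

Suppose first that $|x|>\eta_0$. Then $X\ge c\sqrt N$, while $|b_\pm|\le c\sqrt N/2$ for $\lambda$ near $\lambda_c$. Lemma \ref{mean}(i) gives $F'\le C\|g\|/N$ near $X$. Since $X$ jumps by $O(1/\sqrt N)$ at rate $O(N)$, we get $|\cL F(X)|\le C\|g\|/\sqrt N$. This proves both claims in this region, as $\|g_0\|\le3\sqrt N$.

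Now let $|x|\le\eta_0$. For a jump with $\beta_\ell^N>0$, let $X_\ell$ be the new value of $X$ and $d_\ell=\sqrt N(X_\ell-X)$. Write $p_\ell=\ell\cdot\nabla h$. We always have $d_\ell=p_\ell+O(1/N)$. For the two jumps that fix $x$, we have $p_\ell=O(|x|)$ and $d_\ell=p_\ell+O(|x|/N)$, because $h$ is $C^3$ and vanishes on $\{x=0\}$. Therefore, for $j=1,2$ and bounded $u$,
\begin{equation}\label{disc}
\sum_\ell\beta_\ell^N|d_\ell|\le C|x|,\qquad\sum_\ell\beta^N_\ell e_j(u,d_\ell)=\sum_\ell\beta_\ell e_j(u,p_\ell)+O(|x|/N).
\end{equation}

With $\omega(r)=(r-b_\pm)^2/2$, formula \eqref{green} gives $(e^{-\omega}F')'=-e^{-\omega}g/r$. Integrating twice,
\[
F(X_\ell)-F(X)=F'(X)k_\ell(X)-\int_X^{X_\ell}k_\ell(r)\frac{g(r)}r\,dr,\qquad k_\ell(r)=\int_r^{X_\ell}e^{\omega(s)-\omega(r)}ds .
\]
By continuity this holds also when $X_\ell=0$. Let $u_\pm=(X-b_\pm)/\sqrt N=h-\eps\mp C_0/N$. For $r,s$ between $X$ and $X_\ell$ we have $\omega(s)-\omega(r)=\sqrt N(s-r)u_\pm+O(1/N)$, so
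\[
k_\ell(r)=(1+O(1/N))\,N^{-1/2}e_1\big(u_\pm,\sqrt N(X_\ell-r)\big).
\]
Let $\nu$ be the measure $N\sum_\ell\beta^N_\ell|k_\ell(r)|\mathbf 1(r\text{ is between }X\text{ and }X_\ell)\,dr$. Using \eqref{disc}, its total mass is $D+O(|x|/N)$, and
\begin{equation}\label{split}
\cL F(X)=\sqrt NF'(X)\Big[\sum_\ell\beta_\ell e_1(u_\pm,p_\ell)+O(|x|/N)\Big]-\int\frac{g(r)}r\,\nu(dr).
\end{equation}
The implied constant in the bracket does not depend on $C_0$ when $N\ge C_0$. By \eqref{eik}, the bound $\partial_ue_1\ge cp^2$ and Lemma \ref{hprop},
\[
\pm\sum_\ell\beta_\ell e_1(u_\pm,p_\ell)\le-cC_0|x|/N .
\]
So we can fix $C_0$ such that the first term of \eqref{split} is $\le0$ for $b_+$ and $\ge0$ for $b_-$.

On the support of $\nu$ we have $|r-X|\le C/\sqrt N$ and $r\le CX$, hence $g_0(r)/r\ge c\,g_0(X)/X$. The mass of $\nu$ is at least $c|x|\ge cX/\sqrt N$, and (ii) follows.

For (i), note that $|(g/r)'|\le B/r^2$, so $|g(r)/r-g(X)/X|\le B|X-r|/(rX)$. For $r$ between $X$ and $X_\ell$ we have $|k_\ell(r)|/r\le C|X_\ell-r|/r\le C|X_\ell-X|/X$. Thus
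\[
\int\frac{|X-r|}r\,\nu(dr)\le\frac{CN}X\sum_\ell\beta_\ell^N|X_\ell-X|^3\le\frac{C|x|}{\sqrt NX}\le\frac CN,
\]
and so $\int(g/r)\,d\nu=Dg(X)/X+O(B/(NX))$. Since $D/X=\kappa_\lambda\theta/\sqrt N$, this proves (i).
\end{proof}

The size of the accumulated error is described by the two quantities
\[
(L,\sigma)=\begin{cases}\big(\log(2+\sqrt N/|b|),\ 1/|b|\big)&\text{if }b\le-2,\\ \big((|b|+\log N)M_b,\ M_b\big)&\text{if }b>-2.\end{cases}
\]
Note that $L\ge c$. By Lemma \ref{mean},
\begin{equation}\label{pm}
M_{b_\pm}=M_b\big(1+O(|\eps|+N^{-1/2})\big),\qquad\sup_rrm'_{b_\pm}(r)\le C\sigma,\qquad\cG_{b_+}g_0(\infty)\le CL .
\end{equation}

\begin{lemma}\label{occ}
From any initial state, $\displaystyle\E\int_0^\tau\Big(|z_t|+\frac1{N|x_t|}\Big)dt\le CL$.
\end{lemma}

\begin{proof}
Lemma \ref{gen}(ii), Dynkin's formula, \eqref{pm} and Lemma \ref{lyap} give
\[
\E\int_0^\tau\frac{g_0(X_t)}{\sqrt N}\,dt\le CL+\frac{C\,\E\tau}N .
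\]
The left side is at least $\E\tau/\sqrt N$, so for large $N$ the last term can be absorbed into it. Since $g_0(X)/\sqrt N\asymp N^{-1/2}+|x|+1/(N|x|)$, it remains only to bound the integral of $|w_t|$. This follows from Lemma \ref{lyap} and $\E\tau/\sqrt N\le CL$.
\end{proof}

Next we show that the clock runs at average speed $1$.

\begin{lemma}\label{clock}
From any initial state, $\displaystyle\E\Big|\int_0^\tau(\theta(z_t)-1)\,dt\Big|\le CL$.
\end{lemma}

\begin{proof}
Let $\theta_0(x)=q_\lambda\cdot x/(\kappa_\lambda P_\lambda\cdot x)$. As $D$ and $h$ are $C^2$ and vanish on $\{x=0\}$, we have $|\theta-\theta_0|\le C|z|$. The definition of $\kappa_\lambda$ gives $\theta_0(\bar x_\lambda)=1$. Set $\chi(0)=0$ and, for $x\ge0$ with $x\ne0$,
\[
\chi(x)=-\int_0^\infty\big(\theta_0(e^{tA}x)-1\big)\,dt .
\]
The matrix $e^{t(A-\delta)}$ is within $Ce^{-ct}$ of the projection $x\mapsto(v_\lambda\cdot x)\bar x_\lambda$. So the integrand is the ratio of a linear form of norm $O(e^{-ct})$ to the linear form $\kappa_\lambda P_\lambda\cdot e^{t(A-\delta)}x$. The latter is comparable to $v_\lambda\cdot e^{t(A-\delta)}x=v_\lambda\cdot x\asymp|x|$. Hence $|\nabla^j\chi|\le C|x|^{-j}$ for $j=0,1,2$, and $Ax\cdot\nabla\chi=\theta_0-1$.

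The vector $x$ jumps by $O(1/N)$ at rate $O(N|x|)$. If $N|x|\ge10$, Taylor's formula and \eqref{drift} give
\[
\cL\chi=\theta-1+O\Big(|z|+\frac1{N|x|}\Big),
\]
and the predictable quadratic variation of $\chi(x_t)$ grows at rate $O(1/(N|x|))$. Both statements are trivial if $0<N|x|<10$. By Lemma \ref{occ}, the martingale part of $\chi(x_t)$ at time $\tau$ has second moment at most $CL$. The expectation in the statement is therefore at most $2\|\chi\|+CL+C\sqrt L\le CL$.
\end{proof}

We can now make the comparison on which both theorems rest. It is uniform over a fixed neighbourhood of $\lambda_c$.

\begin{proposition}\label{sandwich}
Let $f\in C^2[0,\infty)$ be nondecreasing, with $f'$ and $f''$ bounded. From any initial state,
\[
\E f(T_{b_-,X_0})-\mathcal E\le\E f(\kappa_\lambda\tau/\sqrt N)\le\E f(T_{b_+,X_0})+\mathcal E,\qquad\mathcal E=\frac{CL}{\sqrt N}\big(\|f'\|+\sigma\|f''\|\big).
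\]
\end{proposition}

\begin{proof}
Let $F(t,r)=\E f(t+T_{b_\pm,r})$ and $g_t(r)=\partial_tF(t,r)=\E f'(t+T_{b_\pm,r})\ge0$. Writing $f(t+T)-f(t)=\int_0^Tf'(t+T-s)\,ds$ and using the Markov property at time $s$, we get $F(t,\cdot)=f(t)+\cG_{b_\pm}g_t$. A monotone coupling gives $|g_t(r)-g_t(r')|\le\|f''\||m_{b_\pm}(r)-m_{b_\pm}(r')|$. So by \eqref{pm}, Lemma \ref{gen}(i) applies to $g_t$ with $B=\|f'\|+C\sigma\|f''\|$.

Let $\Theta_t=\kappa_\lambda N^{-1/2}\int_0^t\theta(z_s)\,ds$. The drift of $F(\Theta_t,X_t)$ is exactly the expression bounded in Lemma \ref{gen}(i), and $F(\Theta_\tau,X_\tau)=f(\Theta_\tau)$. Dynkin's formula and Lemma \ref{occ} give
\[
\pm\big(\E f(\Theta_\tau)-\E f(T_{b_\pm,X_0})\big)\le CBL/\sqrt N .
\]
By Lemma \ref{clock}, replacing $\Theta_\tau$ by $\kappa_\lambda\tau/\sqrt N$ costs at most $C\|f'\|L/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
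Writing $f(t)=(f(t)+\|f'\|t)-\|f'\|t$, we may assume that $f$ is nondecreasing. If $|a|\le K$ then $\delta=O(N^{-1/2})$, so $\kappa_\lambda-\kappa$ and $b_\pm-a$ are $O(N^{-1/2})$, while $L=O(\log N)$ and $\sigma=O(1)$. Thus $\mathcal E$ has the required size, and $f(t)=t$ gives $\E\tau=O(\sqrt N)$.

It remains to replace $\kappa_\lambda,b_\pm,X_0$ by $\kappa,a,\xi$. The first change costs $O(\|f'\|/\sqrt N)$. By monotone coupling, the other two cost at most $\|f'\|(|M_{b_\pm}-M_a|+|m_a(X_0)-m_a(\xi)|)$. The first difference is $O(N^{-1/2})$ by Lemma \ref{mean}(ii). So is the second, because Lemma \ref{mean}(i) gives $m_a'(r)\le C/(r(1+r))$, while \eqref{hlin} gives $X_0\asymp\xi$ and $|X_0-\xi|\le C\xi(1+\xi)/\sqrt N$. This proves the estimate. The formula for $\E\tau$ follows on taking $f(t)=t$, since $0\le M_0-m_0(\xi)\le1/\xi$.

For the tail bounds let $R_0=1$, and measure time in units of $\sqrt N/\kappa$, so the extinction time is $\tau'=\kappa\tau/\sqrt N$. By the first part, for fixed $t$ and uniformly over initial states,
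\[
\PP(T_{0,\xi}>t+1)-o(1)\le\PP(\tau'>t)\le\PP(T_{0,\xi}>t-1)+o(1),\qquad\E\tau'\le m_0(\xi)+o(1).
\]
Choose $t>1$ with $\PP(T_{0,\infty}>t-1)<e^{-(\gamma-\eta)t}$. For large $N$ we then have $\PP(\tau'>t)\le e^{-(\gamma-\eta)t}$ from every state, and the Markov property gives the upper bound.

For the lower bound let $\gamma'=(\gamma+\eta)(1+\eta)$. Choose $\rho>0$ so small that $|V_0|\ge\sqrt N$ implies $\xi\ge\rho$, and that $(2m_0(\rho))^\eta\le e^{-\gamma'}$. Call a state \emph{large} if its value of $\xi$ is at least $\rho$. By Lemma \ref{laws}(iii) there is $t\ge1$ with $\PP(T_{0,\rho}>(1+\eta)t+2)\ge3e^{-\gamma't}$. Let $j=\lceil\eta t\rceil$. For large $N$, $\PP(\tau'>t+j)\ge2e^{-\gamma't}$ from every large state. From any other state, Markov's inequality gives $\PP(\tau'>1)\le2m_0(\rho)$. So the probability of surviving to time $t+j$ without visiting a large state during $[t,t+j]$ is at most $(2m_0(\rho))^j\le e^{-\gamma't}$. Hence from a large state, the process visits a large state at some time $\ge t$ with probability at least $e^{-\gamma't}$. The strong Markov property gives $\PP(\tau'>kt)\ge e^{-\gamma'kt}$ for all integers $k\ge1$. As $\eta$ is arbitrary, the proof is complete.
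\end{proof}

\begin{proof}[Proof of Theorem \ref{outside}]
Suppose first that $b\to\infty$. For $f(t)=\psi(t/M_b)$ with $\psi$ nondecreasing, the error in Proposition \ref{sandwich} satisfies
\begin{equation}\label{supererr}
\mathcal E\le C\big(\eps+\log N/\sqrt N\big)\big(\|\psi'\|+\|\psi''\|\big).
\end{equation}
Take $\lambda>\lambda_c$ fixed and close to $\lambda_c$, $|V_0|=N$ and $\psi(t)=t$. By \eqref{pm} and Lemma \ref{mean}(iii), $\kappa_\lambda\E\tau/(\sqrt NM_b)\in[1/2,2]$ for large $N$. So $\Phi(\lambda)$ exists and equals $\eps(\lambda)^2/2$, which is $\delta^2/(2\kappa^2)+O(\delta^3)$ by Lemma \ref{hprop}.

Now let $\lambda_N\to\lambda_c$, $a\to\infty$ and $a\xi\to\alpha$. Then $b_\pm\sim a$, $M_{b_\pm}\sim M_b$, and the right side of \eqref{supererr} tends to $0$. Also $b_\pm X_0\to\alpha$. Indeed $X_0\asymp\xi$ always, and if $\alpha<\infty$ then $x_0\to0$, so that $X_0=(1+o(1))\xi$ by \eqref{hlin}. Apply Proposition \ref{sandwich} with $\psi(t)=t$ and with smooth approximations of step functions. By Lemmas \ref{mean}(iii) and \ref{laws}(ii), the stated limits hold with $t_N$ replaced by
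\[
\frac{\sqrt NM_b}{\kappa_\lambda}\sim\frac{\sqrt{2\pi N}}{\kappa_\lambda N\eps^2}\,e^{N\eps^2/2}=\sqrt{\frac{2\pi}N}\,\frac{\kappa_\lambda}{\delta^2}\,e^{N\Phi(\lambda_N)}\sim t_N .
\]

Finally let $\lambda_N\to\lambda_c$ and $a\to-\infty$. For $f(t)=\psi(|b|t)$ we have $f(\kappa_\lambda\tau/\sqrt N)=\psi(|\delta|\tau)$, and
\[
\mathcal E\le C|\eps|\log(2+1/|\eps|)\big(\|\psi'\|+\|\psi''\|\big)\to0 .
\]
Fix $\eta>0$ and let $\psi$ range over the translates of a smooth step of width $\eta$. By Proposition \ref{sandwich} and Lemma \ref{laws}(i), uniformly in $t$,
\[
\Psi_{n_+}\big((t-\eta)b_+/b\big)-o(1)\le\PP(|\delta|\tau\le t)\le\Psi_{n_-}\big((t+\eta)b_-/b\big)+o(1),
\]
where $1/n_\pm=1/(|b_\pm|X_0)+1/b_\pm^2$. Compare this with $1/n=1/(|a|\xi)+1/a^2$. We have $b_\pm\sim a$, and \eqref{hlin} gives
\[
|1/X_0-1/\xi|\le C|\delta|/\xi+C/\sqrt N\le C|\delta|(1/\xi+1/|a|).
\]
Thus $n_\pm\sim n$. Since $|a|\xi\asymp|\delta||V_0|$, $n$ is bounded away from $0$, and it tends to infinity if $|\delta||V_0|$ does. For $n$ bounded away from $0$, $\Psi_n(t)$ is uniformly Lipschitz in $(t,\log n)$. For $t\le|b|$, the factors $b_\pm/b$ move the arguments above by $O(N^{-1/2})$. Letting $N\to\infty$ and then $\eta\to0$ proves the claim uniformly on $t\le|b|$. As $n\le a^2$ we have $\Psi_n(|b|)\to1$, and monotonicity covers $t>|b|$.
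\end{proof}

\end{document}
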